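\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathscr B}
\newcommand{\M}{\mathcal M}
\newcommand{\Rs}{\mathcal R}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\br}{\mathbf r}
\newcommand{\bd}{\mathbf d}
\newcommand{\bF}{\mathbf F}
\newcommand{\su}{\mathsf u}
\newcommand{\sw}{\mathsf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}
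\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Pauli operators at the threshold]{Threshold expansions for Pauli operators in dimension two: fields of finite flux and sharp decay conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the resolvent of the two-dimensional Pauli operator near zero energy. Kova\v{r}\'{\i}k found its singular part for magnetic fields of order $|x|^{-\rho}$ with $\rho>7$, in spaces with weight $\la x\ra^s$, $s>3$. We determine the leading singular terms for every integrable magnetic field and every $s>1$, uniformly up to the continuous spectrum. They depend on the flux and on one slowly varying function. We also find the exact range of $\rho$ and $s$ in which Kova\v{r}\'{\i}k's expansion holds with a bounded remainder. It is $\rho>2+2\gamma$, $s>1+\gamma$, where $\gamma\in[0,1]$ is an explicit function of the flux.
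\end{abstract}

\maketitle

\section{\bf Introduction and outline of the paper}

\subsection{The set up}
Let $B\in L^1(\R^2)$ be a real magnetic field with flux $\alpha=\frac1{2\pi}\int B$. We write $z=x_1+ix_2=re^{i\theta}$, $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$ and $D_R=\{r<R\}$. Put
\[
h(x)=c_0-\frac1{2\pi}\int B(x')\log\frac{|x-x'|}{\la x'\ra}\,dx',\qquad Q=2e^{h}\bar\partial e^{-h},\qquad Q^*=-2e^{-h}\partial e^{h},
\]
where $Q$ and $Q^*$ have their maximal domains in $L^2(\R^2)$. If $B\log\la x\ra\in L^1$, we choose $c_0$ so that $h=-\frac1{2\pi}\log|\cdot|*B$; otherwise $c_0=0$. The components of the Pauli operator are
\[
P_-=Q^*Q,\qquad P_+=QQ^* .
\]
This is the definition of \cite{ev}. For bounded $B$ it gives $P_\pm=(i\nabla+A)^2\pm B$ with $A=(\partial_2h,-\partial_1h)$. Complex conjugation reverses $B$ and exchanges $P_+$ with $P_-$. We therefore assume throughout that
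\[
\alpha=n+\nu\ge0,\qquad n\in\Z,\quad 0\le\nu<1 .
\]
The Aharonov--Casher functions $\Phi_j=z^je^h$, $j\ge0$, solve $Q\Phi_j=0$, see \cite{ac}. They make the resolvent of $P_-$ singular at zero. We put
\[
\Rs_\pm(\lambda)=(P_\pm-\lambda)^{-1},\qquad \lambda=-\kappa^2,\quad\re\kappa>0,\qquad R=|\kappa|^{-1},\quad\zeta=\kappa R .
\]
All estimates as $\lambda\to0$ are uniform in $\C\setminus[0,\infty)$. Hence they pass to the boundary values on $(0,\infty)$ wherever these exist. We use the norms $\|u\|_{2,s}=\|\la x\ra^su\|_2$ on $L^{2,s}$, and $\B(k,s;k',s')$ denotes the bounded operators between the weighted Sobolev spaces $H^{k,s}$ and $H^{k',s'}$. Scalar products are linear in the first slot, and $\varphi\otimes\varphi=\la\cdot,\varphi\ra\varphi$.

Threshold expansions of resolvents go back to Jensen and Kato \cite{jk}. For the Pauli operator, Kova\v{r}\'{\i}k \cite{ko} computed $\Rs_\pm(\lambda)$ modulo $\mathcal O(1)$ in $\B(-1,s;1,-s)$ under the conditions
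\begin{equation}\label{old}
B\ \text{continuous},\qquad |B|\lesssim\la x\ra^{-\rho},\qquad \rho>7,\qquad s>3 .
\end{equation}
His expansions were applied to resonances by Breuer and Kova\v{r}\'{\i}k \cite{bk} and to weak coupling by Baur \cite{ba}. Both papers keep \eqref{old} and express the expectation that it can be relaxed, in \cite{bk} to all fields of finite flux. We are not aware of any earlier weakening of \eqref{old}. Related expansions for spinless particles and for Aharonov--Bohm fields are in \cite{ko15,cdy}.

\subsection{Main results}

\subsubsection*{\bf Fields of finite flux}
Let $\bar h(r)$ be the mean of $h$ over the circle of radius $r$, and put
\begin{equation}\label{ell}
\ell(r)=r^\alpha e^{\bar h(r)},\qquad\text{so that}\qquad \frac{r\ell'(r)}{\ell(r)}=\frac1{2\pi}\int_{|x|>r}B\ \longrightarrow\ 0 .
\end{equation}
Let $\mathcal E=\operatorname{span}\{\Phi_0,\dots,\Phi_{n-1}\}$. Let $\Omega=\R^2$ if $\nu>0$ and $\Omega=D_R$ if $\nu=0$. For $f\in L^{2,s}$, $s>1$, define $\Pi f\in\mathcal E$ by
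\[
\la\Pi f,\phi\ra_{L^2(\Omega)}=\la f,\phi\ra\qquad\text{for all }\phi\in\mathcal E .
\]
For $\nu>0$ this is the orthogonal projection onto $\ker P_-$. Let $\psi\in\mathcal E$ be such that $\la f,\psi\ra$ is the coefficient of $\Phi_{n-1}$ in $\Pi f$. If $n=0$, then $\Pi=0$ and $\psi=0$. For $\nu>0$ we set
\[
\varphi=\Phi_n-\Pi(1_{D_R}\Phi_n),\qquad
\fa=\frac{4^{\nu-1}\Gamma(\nu)}{\pi\Gamma(1-\nu)}\,\frac{\kappa^{-2\nu}}{\ell(R)^2},\qquad
\fb=\frac{\pi\Gamma(1-\nu)}{4^\nu\nu\,\Gamma(1+\nu)}\,\kappa^{2\nu-2}\ell(R)^2 .
\]
For $\nu=0$ we set, with Euler's constant $\gamma_E$,
\[
\varphi=\Phi_n,\qquad \fa=\frac1{2\pi}\int_1^R\frac{dr}{r\,\ell(r)^2},\qquad \fb=2\pi\kappa^{-2}\ell(R)^2\Big(\gamma_E+\log\frac\zeta2\Big).
\]
In both cases $|\fb|\asymp R^{2-2\nu}\ell(R)^2$.

\begin{thm}\label{thm1}
Let $B\in L^1(\R^2)$ and $s>1$. Then, as $\lambda\to0$,
\begin{equation}\label{exp1}
\Rs_-(\lambda)=-\lambda^{-1}\Pi+\fb\,\psi\otimes\psi+\fa\,\varphi\otimes\varphi+\mathcal Z(\lambda),
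\end{equation}
where, uniformly in $f,f'\in L^{2,s}$,
\begin{gather*}
|\la\mathcal Z(\lambda)f,f'\ra|\le o(1)\,N(f)N(f')+C\|f\|_{2,s}\|f'\|_{2,s},\\
N(f)=|\fa|^{1/2}|\la f,\varphi\ra|+|\fb|^{1/2}|\la f,\psi\ra|+\|f\|_{2,s}.
\end{gather*}
For $\nu=0$ the term $R^\eps\sum_{j<n}|\la f,\Phi_j\ra|$ is added to $N(f)$, with any fixed $\eps>0$. Moreover, if $\alpha>0$, then $\Rs_+(\lambda)=\mathcal O(1)$ in $\B(0,s;0,-s)$.
\end{thm}

The form of the error keeps both rank one terms meaningful, whichever is larger. For $0<\alpha<1$ the theorem says that $\Rs_-(\lambda)=\fa\,(e^h\otimes e^h+o(1))$. The factor $\ell$ cannot be omitted: if $B=c\,(r\log r)^{-2}$ for large $r$, then $\ell(r)$ is a multiple of $(\log r)^c$. Thus finite flux suffices for the exponents found in \cite{ko}, but not for the pure power laws. The condition $s>1$ is needed already for $B=0$.

\subsubsection*{\bf The sharp range for a bounded remainder}
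Define
\[
\gamma=\alpha\quad\text{if }\alpha<1,\qquad\qquad\gamma=1-\operatorname{dist}(\alpha,\Z)\quad\text{if }\alpha\ge1 .
\]
Suppose that $|B|\lesssim\la x\ra^{-\rho}$ with $\rho>2+2\gamma$. If $\alpha\ge\frac12$, then $\rho>3$, and we place the origin so that $\int xB\,dx=0$. For $0\le j,k\le n$ put
\[
\mu_j=\alpha-j,\qquad m_j=2\pi\kappa\,\frac{K_{\mu_j-1}(\kappa)}{K_{\mu_j}(\kappa)},\qquad
\G^R_{kj}=\int_{D_R}\big(e^{2h}-1_{r>1}r^{-2\alpha}\big)z^j\bar z^k\,dx,
\]
where $K_\mu$ is the modified Bessel function. Let $\G=\lim_{R\to\infty}\G^R$ if $\alpha\ge\frac12$, and $\G=0$ otherwise. The limit exists by Lemma \ref{lem-M}. Finally let
\[
M=\diag(m_0,\dots,m_n)+\kappa^2\G,\qquad S(\lambda)=\sum_{j,k=0}^n(M^{-1})_{jk}\,\la\cdot,\Phi_k\ra\,\Phi_j .
\]

\begin{thm}\label{thm2}
Let $|B|\lesssim\la x\ra^{-\rho}$ with $\rho>2+2\gamma$, and let $s>1+\gamma$. Then, as $\lambda\to0$,
\begin{equation}\label{exp2}
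\Rs_-(\lambda)=S(\lambda)+\mathcal O(1)\qquad\text{in }\B(-1,s;1,-s).
\end{equation}
\end{thm}

This one formula covers non-integer, integer and zero flux, and $\rho>4$, $s>2$ is always enough. For $\nu>0$, inverting $M$ gives the expansion of \cite{ko} (Remark \ref{rem-inv}):
\begin{equation}\label{exp3}
\Rs_-(\lambda)=-\lambda^{-1}\Pi+\frac{\fb}{1+\lambda\fb\|\psi\|_2^2}\,\psi\otimes\psi+\frac{\fa}{1-\lambda\mathfrak c\,\fa}\,\varphi_\infty\otimes\varphi_\infty+\mathcal O(1).
\end{equation}
Here $\ell$ is replaced by $1$ in $\fa$ and $\fb$, and $\varphi_\infty=\lim_{R\to\infty}\varphi$. The constant $\mathfrak c$ is the limit of $\int_{D_R}|\varphi_\infty|^2-\frac{\pi}{1-\nu}R^{2-2\nu}$ if $\alpha\ge\frac12$, and $\mathfrak c=0$ otherwise.

Neither inequality in Theorem \ref{thm2} can be relaxed, even to equality.

\begin{thm}\label{thm3}
(a) For every $\alpha>0$ there is a smooth radial $B$ of flux $\alpha$ with $|B|\lesssim\la x\ra^{-2-2\gamma}$, and $f\in C_0^\infty$, such that $\la(\Rs_-(\lambda)-S(\lambda))f,f\ra$ is unbounded as $\lambda\uparrow0$, whichever constant diagonal matrix is used for $\G$.

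(b) For every bounded radial $B$ supported in $D_1$ and every $s\le1+\gamma$, the expansion \eqref{exp2} fails in $\B(0,s;0,-s)$.
\end{thm}

\subsection{Key ingredients of the proof}
The proof in \cite{ko} expands the resolvent of a reference operator to second order in $\lambda$, and this is the source of \eqref{old}. We instead prove a single uniform estimate on the length scale $R$ (Proposition \ref{prop-main}) and apply it to explicit approximate solutions.

On this scale $B$ looks like an Aharonov--Bohm flux plus a measure of small total mass. The smooth part of the measure is handled by a Morawetz multiplier whose centre is averaged against the measure itself. The rough part is removed by conjugation with $e^{\pm q}$, where $q$ is the high frequency part of $h$.

Several tools are borrowed. The multiplier identities and the radiation condition are classical \cite{is,pv,fv}, and averaging over the centre is the idea behind interaction Morawetz estimates \cite{ckstt}. Exponential integrability of $h$ is due to Brezis and Merle \cite{bm}. The weights $e^{\pm h}$ are used for Pauli operators in \cite{ev,fk}. Scaling limits to Aharonov--Bohm operators appear in \cite{ta,kr}.

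\subsection{Remarks}
Proposition \ref{prop-main} also shows that for every $B\in L^1$ the spectrum of $P_\pm$ is purely absolutely continuous in some interval $(0,\lambda_0)$. The Dirac operator is treated in Corollary \ref{cor-dirac}.

For integer flux and merely integrable $B$, Theorem \ref{thm1} isolates the term $\fa\,\varphi\otimes\varphi$ only for $f,f'\perp\mathcal E$. We do not estimate $\lambda$-derivatives of the remainders, so the time decay results of \cite{ko} are not extended here.

\section{\bf Preliminary results}

We fix a radial $\chi\in C_0^\infty(D_1)$ with $0\le\chi\le1$ and $\chi=1$ on $D_{1/2}$, and write $\chi_L=\chi(\cdot/L)$. A dot denotes $d/dr$.

\subsection{The function $h$}
Let $\|B'\|_1=\eps$ and $q'=\log_+\frac1{|\cdot|}*|B'|$. As in \cite{bm}, Jensen's inequality gives $e^{q'/\eps}\le\max\{1,|\cdot|^{-1}\}*|B'|/\eps$. Hence, for every $p>0$ and $\eps$ small,
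\begin{equation}\label{bm}
\|e^{pq'}-1\|_{L^4(D)}\lesssim_p\eps
\end{equation}
uniformly over discs $D$ of a fixed radius. Put $B_R(y)=R^2B(Ry)$, $h_R(y)=h(Ry)-\bar h(R)$ and $h_\infty=-\alpha\log|y|$.

\begin{lem}\label{lem-h}
Let $p<\infty$. Then $e^{\pm h}\in L^p_{\rm loc}(\R^2)$. As $R\to\infty$, we have $h_R\to h_\infty$ and $e^{\pm h_R}\to e^{\pm h_\infty}$ in $L^p_{\rm loc}(\R^2\setminus\{0\})$. For every $\eps>0$ and $r,r'\ge1$,
\begin{equation}\label{potter}
\ell(r)/\ell(r')\lesssim_\eps\max\{r/r',r'/r\}^\eps .
\end{equation}
\end{lem}

\begin{proof}
For the first claim, split $B$ into a bounded part and a part of small $L^1$ norm, and use \eqref{bm}. Next,
\[
h_R(y)-h_\infty(y)=-\frac1{2\pi}\int\big(\log|y-y'|-\log_+|y'|-\log|y|\big)B_R(y')\,dy' .
\]
Let $y$ range over a compact annulus. For $|y'|<R^{-1/2}$ the bracket is $\mathcal O(R^{-1/2})$. Elsewhere it is bounded by $C+\log_+|y-y'|^{-1}$, and the mass of $|B_R|$ there tends to zero. So \eqref{bm} gives the second claim. Finally, \eqref{potter} follows from \eqref{ell}.
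\end{proof}

In particular, $\|\Phi_j\|_{L^2(R/2<r<R)}\asymp R^{1+j-\alpha}\ell(R)$.

If $u$ and $w$ lie in the maximal domains of $Q$ and $Q^*$, then $e^{-h}u$ and $e^hw$ belong to $W^{1,3/2}_{\rm loc}\subset L^6_{\rm loc}$. We may therefore integrate by parts after inserting $\chi_L$. Letting $L\to\infty$ shows that $Q^*$ is indeed the adjoint of $Q$.

\subsection{Inverses of $Q^*$}
Put $\Xi_j=1_{r>1}e^{-h}\bar z^{-j-1}$ and, for $k\ge0$,
\begin{equation}\label{Tk}
T_0f(z)=-\frac{e^{-h(z)}}{2\pi}\int\frac{e^{h(z')}f(z')}{\bar z-\bar z'}\,dx',\qquad
T_kf=T_0f+\frac1{2\pi}\sum_{j<k}\la f,\Phi_j\ra\,\Xi_j .
\end{equation}
Then $Q^*T_0f=f$, and $Q^*T_kf=f$ off the unit circle. For $|z|>1$, the kernel of $T_k$ is that of $T_0$ multiplied by $(\bar z'/\bar z)^k$. We define $T_k$ on weighted spaces by this kernel.

\begin{lem}\label{lem-T}
If $k-\alpha<t<k-\alpha+1$, then $T_k:L^{2,t}\to L^{2,t-1}$ is bounded. Moreover, if $w\in D(Q^*)$ is supported in $D_R$, $R\ge1$, then
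\begin{align}
\|w\|_{2,-t}&\lesssim R^{1-t}\|Q^*w\|_2&&\text{for }0\le t<1,\label{hardy1}\\
\|w\|_{2,-s}&\lesssim\|Q^*w\|_2&&\text{for }s>1,\text{ provided }\alpha>0.\label{hardy2}
\end{align}
\end{lem}

\begin{proof}
Let $A_0=D_1$ and $A_i=D_{2^i}\setminus D_{2^{i-1}}$. By Lemma \ref{lem-h}, the $L^4$ averages of $e^{\pm(h-\bar h(2^i))}$ over $A_i$ are uniformly bounded. The Cauchy transform maps $L^{4/3}$ to $L^4$, and its kernel is $\mathcal O(2^{-\max\{i,j\}})$ on $A_i\times A_j$ when $|i-j|\ge2$. H\"older's inequality therefore gives
\[
\|1_{A_i}T_k1_{A_j}\|_{2\to2}\lesssim2^{\min\{i,j\}}\,2^{(i-j)(\alpha-k)}\,\ell(2^j)/\ell(2^i).
\]
The first claim follows from \eqref{potter} and Schur's test.

For compactly supported $w$ we have $Q^*w\perp\Phi_j$ for all $j$, so $w=T_kQ^*w$ for all $k$. Taking $k=n$ gives \eqref{hardy1} for $\nu<t<1$, and hence for smaller $t$. For \eqref{hardy2}, take $k=\lceil\alpha\rceil-1$ and a weight exponent slightly below zero.
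\end{proof}

\subsection{A first order system}
We work with
\begin{equation}\label{Mdef}
\M=\M_h(\kappa)=\begin{pmatrix}\kappa^2&Q^*\\Q&-1\end{pmatrix},\qquad
\M^{-1}=\begin{pmatrix}\Rs_-&Q^*\Rs_+\\Q\Rs_-&-\kappa^2\Rs_+\end{pmatrix}.
\end{equation}
Note that $\M(\kappa)^*=\M(\bar\kappa)$. For $\Psi=(u,w)$ and $\Psi'=(u',w')$ in the domain, define the residuals $\br=\M\Psi-(f,0)$ and $\br'=\M^*\Psi'-(f',0)$. Then
\begin{equation}\label{var}
\la\Rs_-f,f'\ra=\la u,f'\ra-\la\br,\Psi'\ra+\la\M^{-1}\br,\br'\ra .
\end{equation}
Primed objects are always formed with $f'$ and $\bar\kappa$ in place of $f$ and $\kappa$.

For radial $F$ and $G$ we have
\begin{equation}\label{chan}
Q(e^hz^jF)=e^hz^je^{i\theta}\dot F,\qquad Q^*(e^{-h}\bar z^{-j-1}G)=-e^{-h}\bar z^{-j}\dot G/r .
\end{equation}
In the Aharonov--Bohm case $h=h_\infty$ we call $(e^hz^jF,\,e^{-h}\bar z^{-j-1}G)$, $j\in\Z$, the pair in \emph{channel} $j$ with profile $(F,G)$. With $\mu=\alpha-j$, it is annihilated by $\M_{h_\infty}(\zeta)$ if and only if $\dot F=r^{2\mu-1}G$ and $\dot G=\zeta^2r^{1-2\mu}F$. One solution is
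\begin{equation}\label{out}
F=r^\mu K_\mu(\zeta r),\qquad G=-\zeta r^{1-\mu}K_{\mu-1}(\zeta r).
\end{equation}
Let $\re\zeta\ge0$. A pair $(u,w)$ on $\R^2\setminus\{0\}$ is \emph{outgoing} if, for large $r$, its profile in every channel is a multiple of \eqref{out}. It is \emph{admissible} if $u$ and $|y|^{-t}w$ belong to $L^2_{\rm loc}(\R^2)$ for all $t<1$.

The components of the pair \eqref{out} have moduli $|K_\mu(\zeta r)|$ and $|\zeta K_{\mu-1}(\zeta r)|$. Admissibility would require both $|\mu|<1$ and $\mu=1$. Hence
\begin{equation}\label{uniq}
\text{an admissible outgoing solution of $\M_{h_\infty}(\zeta)\Psi=0$ on $\R^2\setminus\{0\}$ is zero.}
\end{equation}

\section{\bf A uniform resolvent estimate}

Fix $\sigma\in(\frac12,1)$ and put
\[
\|(u,w)\|_R=\|\la x/R\ra^{-\sigma}(R^{-1}u,w)\|_2,\qquad\|(f_1,f_2)\|_R^*=\|\la x/R\ra^{\sigma}(Rf_1,f_2)\|_2 .
\]
By \emph{rescaling} we mean the maps $(u,w)\mapsto(u(Ry),Rw(Ry))$ and $(f_1,f_2)\mapsto(R^2f_1(Ry),Rf_2(Ry))$. Rescaling preserves the pairing, turns $\M_h(\kappa)$ into $\M_{h_R}(\zeta)$, and turns the two norms into $\|\cdot\|_{2,\mp\sigma}$.

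\begin{prop}\label{prop-main}
Let $B\in L^1(\R^2)$.

(a) For $R$ large, $\|\M^{-1}\bF\|_R\lesssim\|\bF\|_R^*$.

(b) Let $R_l\to\infty$ and $\zeta_l\to\zeta$. Let $\bF_l\to\bF$ in $L^2$, with supports in $D_1$. Then a subsequence of $\M_{h_{R_l}}(\zeta_l)^{-1}\bF_l$ converges weakly in $L^{2,-\sigma}$ to an admissible outgoing solution of $\M_{h_\infty}(\zeta)\Psi=\bF$.
\end{prop}

\subsection{Small smooth fields}
In the next lemma $g$ is real and smooth, and its derivatives of positive order are bounded. We put $b=-\Delta g$, $a=(\partial_2g,-\partial_1g)$ and $\nabla_a=\nabla-ia$.

\begin{lem}\label{lem-mor}
There are $\eps_0,C>0$, depending only on $\sigma$, with the following property. Let $\varpi$ be a probability measure, let $W=\la\cdot\ra^{-2\sigma}*\varpi$, and assume $|b|\le\eps_0W$. If $|\lambda|=1$, $\lambda\ne1$, $v\in H^2$ and $(-\nabla_a^2\pm b-\lambda)v=f$, then
\[
\int W\big(|v|^2+|\nabla_av|^2\big)\le C\int|f|^2/W .
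\]
\end{lem}

\begin{proof}
Since $W\le1$ and $-\nabla_a^2\pm b\ge0$, we may assume $\re\lambda\ge\frac12$. Pairing the equation with $\xi v$, for a real bounded Lipschitz function $\xi$, gives
\begin{equation}\label{id1}
\int\xi|\nabla_av|^2+\int\bar v\,\nabla\xi\cdot\nabla_av-\lambda\int\xi|v|^2=\int\xi(f\mp bv)\bar v .
\end{equation}
Let $X$ be a smooth gradient field, bounded together with its derivatives. We pair the equation with $2X\cdot\nabla_av+(\dv X)v$ and take the real part. Since $[\nabla_{a,1},\nabla_{a,2}]=-ib$, this gives
\begin{multline}\label{id2}
2\int DX(\nabla_av,\overline{\nabla_av})\le\frac12\int|v|^2\Delta\dv X+2|\im\lambda|\int|X||v||\nabla_av|\\
+C\int\big(|f|+|b||v|\big)\big(|X||\nabla_av|+|\dv X||v|\big).
\end{multline}
Put $I=\int(|f|+|b||v|)(|v|+|\nabla_av|)$. By \eqref{id1} with $\xi=1$, we have $|\im\lambda|\,\|v\|_2\|\nabla_av\|_2\lesssim I$.

The function $\phi=\la y\ra-\la y\ra^{2-2\sigma}$ satisfies $|\nabla\phi|\le1$, $D^2\phi\gtrsim\la y\ra^{-2\sigma}$ and $|\Delta^2\phi|\lesssim\la y\ra^{-3}$. For $L\ge1$ take $X=(\nabla\phi)(\cdot/L)*\varpi$, and put $W_L=\la\cdot/L\ra^{-2\sigma}*\varpi$. Then \eqref{id2} yields
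\[
\int W_L|\nabla_av|^2\lesssim L^{-2}\int W_L|v|^2+LI .
\]
Since $|\nabla W_L|\lesssim W_L/L$, identity \eqref{id1} with $\xi=W_L$ gives $\int W_L|v|^2\lesssim\int W_L|\nabla_av|^2+I$. Fix $L$ large. As $W\le W_L$, we obtain $\int W(|v|^2+|\nabla_av|^2)\lesssim I$. The Cauchy--Schwarz inequality finishes the proof if $\eps_0$ is small.
\end{proof}

\subsection{The exterior region}

\begin{lem}\label{lem-ext}
There is $L_0\ge4$ such that the following holds for $\Psi=\M_{h_R}(\zeta)^{-1}\bF$.

(a) For $R$ large, $\|\Psi\|_{2,-\sigma}\lesssim\|\bF\|_{2,\sigma}+\|\Psi\|_{L^2(D_{2L_0})}$.

(b) Along a sequence, let $R\to\infty$, let $\zeta$ converge, let $1_{|y|>1}\bF\to0$ in $L^{2,\sigma}$, and let $\Psi$ converge weakly in $L^{2,-\sigma}$. Then the limit is outgoing.
\end{lem}

\begin{proof}
\emph{Step 1: splitting the field.} Let $\eps_R=\int_{|y|>1}|B_R|$, which tends to zero. Put
\[
\varpi=\tfrac12\delta_0+\tfrac1{2\eps_R}1_{|y|>1}|B_R|\,dy,
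\]
or $\varpi=\delta_0$ if $\eps_R=0$. Let $W$ be as in Lemma \ref{lem-mor}, so that $W\ge\frac12\la y\ra^{-2\sigma}$. Take a radial mollifier $\vartheta\ge0$ supported in $D_1$ and set
\[
g=(1-\chi_{L_0})(h_R*\vartheta+\alpha\log L_0),\qquad q=(1-\chi_{L_0})(h_R-h_R*\vartheta).
\]
Then $h_R-g-q$ is constant on $\{|y|\ge L_0\}$. By Lemma \ref{lem-h}, $g\to-\alpha(1-\chi_{L_0})\log(|y|/L_0)$ in $C^2_{\rm loc}$ as $R\to\infty$. Thus for large $R$ the field $b=-\Delta g$ satisfies
\[
|b|\lesssim L_0^{-2}\lesssim L_0^{2\sigma-2}W\quad\text{on }D_{L_0},\qquad|b|=|B_R*\vartheta|\lesssim\eps_RW\quad\text{elsewhere}.
\]
We fix $L_0$ so that Lemma \ref{lem-mor} applies. The gradient of $g$ is bounded uniformly in $R$.

By Newton's theorem, $|q|\le\log_+\frac1{|\cdot|}*(1_{|y|>1}|B_R|)$. Tile the plane by unit squares $C$, and let $W_C$ be the value of $W$ at the centre of $C$. Then $W\asymp W_C$ near $C$, and \eqref{bm} gives
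\begin{equation}\label{qsmall}
\|e^{pq}-1\|_{L^4(C)}\lesssim\eps_RW_C,\qquad p=\pm1,\pm2 .
\end{equation}

\emph{Step 2: proof of (a).} Define
\[
\|\Theta\|_Y^2=\sum_CW_C\|\Theta\|^2_{L^4(C)},\qquad\|\Theta\|_{Y^*}^2=\sum_CW_C^{-1}\|\Theta\|^2_{L^{4/3}(C)}.
\]
By Lemma \ref{lem-mor} and \eqref{Mdef}, $\M_g(\zeta)^{-1}$ is uniformly bounded from $L^2(W^{-1}dy)$ to $L^2(W\,dy)$. The $L^{4/3}\to L^4$ bound for the Cauchy transform gives the local estimate
\[
\|\Theta\|_{L^4(C)}\lesssim\|\M_g\Theta\|_{L^{4/3}(3C)}+\|\Theta\|_{L^{4/3}(3C)}.
\]
We apply it, pass to the adjoint, and apply it again. This shows that $\M_g^{-1}:Y^*\to Y$ is uniformly bounded.

Put $E=\diag(e^{-q},e^q)$ and $U=\diag(\zeta^2(e^{2q}-1),1-e^{-2q})$. On $\{|y|\ge L_0\}$ we have $\M_{h_R}=E(\M_g+U)E$. Hence $\Theta=E(1-\chi_{2L_0})\Psi$ solves
\begin{equation}\label{theta}
\M_g\Theta=E^{-1}\big((1-\chi_{2L_0})\bF+\mathbf H\big)-U\Theta,\qquad\mathbf H=-[\M_{h_R},\chi_{2L_0}]\Psi .
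\end{equation}
Since $\Psi$ and $\bF$ are in $L^2$, the local estimate and \eqref{qsmall} show that $\sum_C\|\Theta\|^2_{L^4(C)}<\infty$. So $\Theta\in L^2\cap Y$, and we may invert $\M_g$ in \eqref{theta}.

By \eqref{qsmall}, $\|U\|_{Y\to Y^*}\lesssim\eps_R$. Also, $E^{-1}$ is uniformly bounded from $L^{2,\sigma}$ to $Y^*$ and from $Y$ to $L^{2,-\sigma}$. This proves (a).

\emph{Step 3: proof of (b).} Now $\Theta-\M_g^{-1}\mathbf H\to0$ in $Y$, where $\mathbf H$ is bounded in $L^2$ and supported in $D_{2L_0}$. In view of \eqref{Mdef}, it suffices to consider solutions of $(-\nabla_a^2\pm b-\lambda)v=f$, $\lambda=-\zeta^2$, with $f$ bounded in $L^2$ and supported in $D_{2L_0}$. Along a subsequence $v\to v_\infty$ in $H^1_{\rm loc}$. We must show that for large $r$ the $j$-th Fourier coefficient of $v_\infty$ is a multiple of $K_{\alpha-j}(\zeta r)$, with the limiting $\zeta$. For $h=h_\infty$, the operators $Q$ and $Q^*$ preserve this property.

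If the limit of $\lambda$ is not $1$, then $v_\infty\in L^2$ and the claim is clear. So let $\lambda\to1$, say with $\im\lambda>0$; the other sign is symmetric. Then $\zeta\to-i$. For large $L$ put
\[
\phi=(L^2+r^2)^{1/2},\qquad X=\nabla\phi,\qquad\xi=|X|,\qquad\omega=\dot\xi=L^2\phi^{-3}.
\]
Then $DX\ge\omega$ and $|\Delta\dv X|\lesssim L^{-1}\la y\ra^{-2\sigma}$. On $D_{2L_0}$ the functions $\xi$, $\omega$ and $\dv X$ are $\mathcal O(1/L)$. Outside this disc, $f=0$ and $|b|\lesssim\eps_RW$.

Let $J=\im(\bar v\,\hat y\cdot\nabla_av)$ with $\hat y=y/|y|$. By Lemma \ref{lem-mor}, the imaginary and real parts of \eqref{id1} give
\[
\im\lambda\int\xi|v|^2=\int\omega J+\mathcal O(1/L)+o(1),\qquad\int\xi|\nabla_av|^2\le\int\xi|v|^2+\mathcal O_L(1),
\]
where $o(1)$ refers to $R\to\infty$. We insert these into \eqref{id2}, using $2|v||\nabla_av|\le|v|^2+|\nabla_av|^2$, and pass to the limit. For $v_\infty$ this yields
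\[
\int\omega|\nabla_av_\infty|^2\le\int\omega J+\mathcal O(1/L).
\]
Since $|\nabla\omega|\lesssim L^{2\sigma-2}\la y\ra^{-2\sigma}$, identity \eqref{id1} with weight $\omega$ gives
\[
\int\omega|v_\infty|^2=\int\omega|\nabla_av_\infty|^2+\mathcal O(L^{2\sigma-2}).
\]
Therefore $\int\omega|\nabla_av_\infty-i\hat yv_\infty|^2\to0$ as $L\to\infty$. In particular $L^{-1}\int_{L<r<2L}|\partial_rv_\infty-iv_\infty|^2\to0$. For $r>2L_0$, each Fourier coefficient of $v_\infty$ is a combination of two Hankel functions. The last relation excludes the incoming one.
\end{proof}

\subsection{Proof of Proposition \ref{prop-main}}
We work in rescaled variables. Consider a sequence of solutions of $\M_{h_R}(\zeta)\Psi=\bF$, $\Psi=(u,w)$, with $R\to\infty$ and $\zeta$ convergent. Assume that $\Psi$ is bounded in $L^{2,-\sigma}$ and that $\bF$ converges in $L^{2,\sigma}$ to a function supported in $\overline{D_1}$.

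Then $Q^*w=f_1-\zeta^2u$ is bounded in $L^2_{\rm loc}$. Applying \eqref{hardy1} to cut-offs of $w$, we see that $(R^{-1}+|y|)^{-t}w$ is bounded in $L^2_{\rm loc}(\R^2)$ for every $t<1$. Away from the origin, Lemma \ref{lem-h} shows that $e^{h_R}w$ is bounded in $W^{1,3/2}_{\rm loc}$, and hence precompact in $L^4_{\rm loc}$. So $w$ is precompact in $L^2_{\rm loc}(\R^2)$.

It follows that every weak limit of $\Psi$ is admissible. It solves the limiting equation on $\R^2\setminus\{0\}$ by Lemma \ref{lem-h}, and it is outgoing by Lemma \ref{lem-ext}(b). Once (a) is known, this proves (b).

If (a) fails, there is such a sequence with $\|\Psi\|_{2,-\sigma}=1$ and $\bF\to0$. By \eqref{uniq}, $w\to0$ in $L^2_{\rm loc}$. Pair the equation $\zeta^2u+Q^*w=f_1$ with $\chi_{4L_0}^2u$ and use $Qu=w+f_2$. This gives
\[
\|\chi_{4L_0}u\|_2\lesssim\|\bF\|_2+\|w\|_{L^2(D_{4L_0})}\to0 .
\]
Lemma \ref{lem-ext}(a) now gives $\|\Psi\|_{2,-\sigma}\to0$, a contradiction.\qed

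\section{\bf Resolvent expansion; fields of finite flux}

In this section we prove Theorem \ref{thm1}.

\subsection{Expansion of $\Rs_+$}
Let $\M\Psi=(f_1,f_2)$ with $\Psi=(u,w)$. Since $Q^*w=f_1-\kappa^2u$, we have $\|Q^*(\chi_{2R}w)\|_2\lesssim R^{-1}\|\Psi\|_R+\|f_1\|_2$. Hence \eqref{hardy1} and \eqref{hardy2} give
\begin{align}
\|1_{D_R}w\|_{2,-t}&\lesssim R^{-t}\big(\|\Psi\|_R+R\|f_1\|_2\big),&&0\le t<1,\label{H1}\\
\|w\|_{2,-s}&\lesssim R^{-1}\big(\|\Psi\|_R+R\|f_1\|_2\big),&&s>1,\ \alpha>0.\label{H2}
\end{align}
By Proposition \ref{prop-main}(a) and duality, \eqref{H1} implies
\begin{equation}\label{dual}
\|\M^{-1}(0,f)\|_R\lesssim R^{-t}\|f\|_{2,t}\qquad\text{if }\operatorname{supp}f\subset D_R,\quad0\le t<1 .
\end{equation}
In the same way, for $\alpha>0$, \eqref{H2} implies $\|\M^{-1}(0,f)\|_R\lesssim R^{-1}\|f\|_{2,s}$ for all $f\in L^{2,s}$. Now apply \eqref{H2} to $\Psi=\M^{-1}(0,f)$, for which $w=-\kappa^2\Rs_+f$ and $f_1=0$. The result is $\|\Rs_+f\|_{2,-s}\lesssim\|f\|_{2,s}$.

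\subsection{An approximate solution}
We may assume that $s$ is close to $1$ and that $\eps<1$. Put
\[
p=\Pi f=\la f,\psi\ra\Phi_{n-1}+p_1,\qquad v=T_n(f-1_\Omega p).
\]
Since $f-1_\Omega p\perp\mathcal E$, we have $v=T_0(f-1_\Omega p)$. So $Q^*v=f-p$ in $D_R$.

To any pair $\bd=(p,v)\in\mathcal E\times L^2(D_R)$ we associate
\[
\Psi_\bd=(\kappa^{-2}\chi_Rp,\ \chi_Rv),\qquad\br_\bd=\big([Q^*,\chi_R]v,\ \kappa^{-2}[Q,\chi_R]p-\chi_Rv\big),
\]
the seminorm $|\bd|=R\|p\|_{L^2(R/2<r<R)}+\|v\|_{L^2(D_R)}$, and the form
\[
\Q(\bd,\bd')=-\la\br_\bd,\Psi_{\bd'}\ra+\la\M^{-1}\br_\bd,\br_{\bd'}\ra .
\]
Proposition \ref{prop-main}(a) gives $|\Q(\bd,\bd')|\lesssim|\bd||\bd'|$.

For the pair $\bd$ built from $f$, the residual of $\Psi_\bd$ is $\br_\bd-((1-\chi_R)f,0)$. The last term has $\|\cdot\|_R^*$-norm $\mathcal O(R^{1-s})\|f\|_{2,s}$. Also, $\kappa^{-2}\la(1-\chi_R)p,f'\ra=o(1)N(f)\|f'\|_{2,s}$ by Lemma \ref{lem-h}. We show below that $|\bd|\lesssim N(f)$. Therefore \eqref{var} becomes
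\begin{equation}\label{red}
\la\Rs_-f,f'\ra=-\lambda^{-1}\la\Pi f,f'\ra+\Q(\bd,\bd')+o(1)N(f)N(f').
\end{equation}

By \eqref{Tk} we can decompose
\begin{equation}\label{dec}
\bd=-\frac{\la f,\varphi\ra}{2\pi}\,(0,\Xi_n)+\la f,\psi\ra\,(\Phi_{n-1},\Upsilon)+(0,v^\sharp)+(p_1,v^\flat).
\end{equation}
For $\nu>0$ the terms are
\[
\Upsilon=-T_{n+1}(1_{D_R}\Phi_{n-1})-T_n(1_{D_R^c}\Phi_{n-1}),\qquad v^\sharp=T_{n+1}(f-1_{D_R}p_1),\qquad v^\flat=-T_n(1_{D_R^c}p_1).
\]
For $\nu=0$ they are
\[
\Upsilon=-T_n(1_{D_R}\Phi_{n-1}),\qquad v^\sharp=T_{n+1}f,\qquad v^\flat=-T_n(1_{D_R}p_1).
\]
If $n=0$, the second and fourth terms of \eqref{dec} are absent.

If $\nu>0$, then $\|p_1\|_{2,s}\lesssim\|f\|_{2,s}$. If $\nu=0$, then $\|p_1\|_{2,1-\eps/2}\lesssim\sum_{j<n}|\la f,\Phi_j\ra|$, because the Gram matrix on $D_R$ increases with $R$. In both cases Lemma \ref{lem-T} gives
\begin{equation}\label{rem}
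\|v^\sharp\|_{2,s-1}\lesssim\|f\|_{2,s},\qquad|(p_1,v^\flat)|=o(1)N(f).
\end{equation}

\subsection{The two profiles}
We claim that the following normalized pairs converge after rescaling, the first entry in $L^2(\frac12<|y|<1)$ and the second in $L^2(D_1)$.
\begin{itemize}
\item[(I)] For $\nu>0$, take $R^{-\nu}\ell(R)\,(0,\Xi_n)$. Then $\Psi_\bd$ tends to the pair in channel $n$ with profile $\chi\cdot(0,1)$.
\item[(II)] For $n\ge1$, take $R^{\nu-1}\ell(R)^{-1}(\Phi_{n-1},\Upsilon)$. Then $\Psi_\bd$ tends to the pair in channel $n-1$ with profile $\chi\cdot(\zeta^{-2},G_0)$. Here $G_0=-r^{-2\nu}/2\nu$ if $\nu>0$, and $G_0=\log r$ if $\nu=0$.
\end{itemize}
Claim (I) follows from Lemma \ref{lem-h}, with \eqref{potter} controlling the region near $y=0$.

For (II), note that after rescaling the operators $T_k$ are uniformly bounded from the weight $(R^{-1}+|y|)^t$ to the weight $(R^{-1}+|y|)^{t-1}$, with $t$ as in Lemma \ref{lem-T}. For the source in $D_R$ take $t<1$ close to $1$, and for the source outside $D_R$ take $t=0$. By \eqref{potter}, the parts of the source $e^{h_R}y^{n-1}$ in $\{|y|<\delta\}$ and $\{|y|>1/\delta\}$ are then uniformly small for small $\delta$. Since $t-1<0$, the image is uniformly small near $y=0$. In the remaining region Lemma \ref{lem-h} allows us to pass to the limit. Expanding the Cauchy kernel in powers of $\bar z$ gives $G_0=-\int_rt^{-1-2\nu}dt$, with upper limit $\infty$ for $\nu>0$ and $1$ for $\nu=0$.

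We now compute the limit of $\Q$ on these pairs, along a sequence with $\zeta$ convergent. We have
\[
\Q(\bd,\bd')=-\la\br_\bd,\ \Psi_{\bd'}-(\M^*)^{-1}\br_{\bd'}\ra .
\]
By Proposition \ref{prop-main}(b), the second entry converges, along a subsequence, to an outgoing solution of the homogeneous equation with parameter $\bar\zeta$. It differs from the limit of $\Psi_{\bd'}$ by an admissible pair. By \eqref{uniq} it therefore lies in the channel of $\bd'$. In particular, the mixed terms between (I) and (II) tend to zero.

For $\bd'=\bd$, this solution has profile $(\overline{F_*},\overline{G_*})$, where $(F_*,G_*)$ is a multiple of \eqref{out}. Let $(F,G)$ be the profile in (I) or (II). Then \eqref{chan} gives
\[
\lim\Q(\bd,\bd)=-2\pi\int_0^1\frac d{dr}(FG_*-GF_*)\,dr=2\pi\lim_{r\to0}(FG_*-GF_*).
\]
Recall that for $0<\nu<1$ and $t\to0$,
\[
2K_\nu(t)=\Gamma(\nu)(t/2)^{-\nu}+\Gamma(-\nu)(t/2)^\nu+\mathcal O(t^{2-\nu}),\qquad K_0(t)=-\log(t/2)-\gamma_E+o(1).
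\]
In case (I), admissibility forces $G_*(0)=1$. The limit is then
\[
-2\pi F_*(0)=\pi\,\frac{\Gamma(\nu)}{\Gamma(1-\nu)}\Big(\frac2\zeta\Big)^{2\nu}.
\]
In case (II), admissibility forces $F_*=\zeta^{-2}+\mathcal O(r^2\log r)$. The limit is $2\pi\zeta^{-2}\lim_{r\to0}(G_*-G_0)$, which equals
\[
\frac{\pi\Gamma(1-\nu)}{\nu\Gamma(1+\nu)}\,\zeta^{-2}\Big(\frac\zeta2\Big)^{2\nu}\quad\text{if }\nu>0,\qquad2\pi\zeta^{-2}\Big(\gamma_E+\log\frac\zeta2\Big)\quad\text{if }\nu=0 .
\]
The sequence was arbitrary. Undoing the normalization, we find that $\Q$ equals $4\pi^2\fa(1+o(1))$ on $(0,\Xi_n)$ when $\nu>0$, and $\fb(1+o(1))$ on $(\Phi_{n-1},\Upsilon)$.

\subsection{The remaining terms}
Call a family $\bd=(0,v)$ with $|\bd|=\mathcal O(1)$ \emph{concentrated} if $R^{-t}\|1_{D_R}v\|_{2,t}\to0$ for some $t\in(0,1)$. By \eqref{dual} and Proposition \ref{prop-main}(a), we then have $\|\M^{-1}\br_\bd\|_R\to0$. So if one of $\bd,\bd'$ is concentrated and the other is bounded,
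\[
\Q(\bd,\bd')=\la\chi_Rv,\chi_Rv'\ra+o(1).
\]
After rescaling, a concentrated $v$ tends weakly to zero. Hence its mixed terms with (I) and (II) are $o(1)$.

By \eqref{rem}, the pairs $(0,v^\sharp)$ with $\|f\|_{2,s}\le1$ are uniformly concentrated, and $\la\chi_Rv^\sharp,\chi_Rv^{\sharp\prime}\ra=\mathcal O(1)$. For $\nu>0$ the theorem now follows from \eqref{red}, \eqref{dec} and \eqref{rem}.

Let $\nu=0$. By Lemma \ref{lem-h},
\[
\|\chi_R\Xi_n\|_2^2=4\pi^2\fa(1+o(1))+\mathcal O(1),\qquad R^{-t}\|1_{D_R}\Xi_n\|_{2,t}\lesssim\ell(R)^{-1}.
\]
Since $\ell$ is slowly varying, $\ell(R)^{-2}=o(\fa)$. So $\fa^{-1/2}(0,\Xi_n)$ is concentrated, and $\Q$ equals $4\pi^2\fa(1+o(1))+\mathcal O(1)$ on $(0,\Xi_n)$. Finally, $\la\chi_Rv^\sharp,\chi_R\Xi_n\ra=\mathcal O(\|f\|_{2,s})$ because $\Xi_n\in L^{2,1-s}$. This completes the proof of Theorem \ref{thm1}.\qed

\section{\bf Resolvent expansion; polynomially decaying fields}\label{sec-poly}

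Put $\tau=\rho-2$. Decreasing $\rho$, we may assume that $2\gamma<\tau<\lfloor2\gamma\rfloor+1$. Let $\tau'=\min\{\tau,2\}$, so that $\tau'\ge2\gamma$ and $\tau'>\gamma$. We take $\sigma<\frac12+\tau'$.

For $r\ge1$ let
\[
\eta=h+\alpha\log r=-\frac1{2\pi}\int B(z')\log|1-z'/z|\,dx' .
\]
Split this integral at $|z'|=r/2$ and, if $\tau>1$, use $\int xB=0$. This gives $|\eta|+r|\nabla\eta|\lesssim r^{-\tau'}$. By Newton's theorem, the circular mean of $\eta$ is $\mathcal O(r^{-\tau})$.

Put $V=1-1_{r>1}e^{-2\eta}$, so that $\G^R_{kj}=\int_{D_R}V\Phi_j\overline{\Phi_k}$. The bounds on $\eta$ imply
\begin{equation}\label{ang}
\Big|\int_0^{2\pi}V\Phi_j\overline{\Phi_k}\,d\theta\Big|\lesssim r^{-\mu_j-\mu_k-\tau_{jk}},\qquad r>1,
\end{equation}
where $\tau_{jj}=\tau$ and $\tau_{jk}=\tau'$ for $j\ne k$. Define $\gamma_n=\nu$, $\gamma_{n-1}=1-\nu$, and $\gamma_j=0$ for $j\le n-2$. Then $\gamma=\max_{0\le j\le n}\gamma_j$, and
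\begin{equation}\label{gap}
\tau_{jk}>\gamma_j+\gamma_k .
\end{equation}
Indeed, for $j\ne k$ we have $n\ge1$, and so $\tau'>1\ge\gamma_j+\gamma_k$.

\subsection{The matrix $M$}
Let $M^R=\diag(m_j)+\kappa^2\G^R$.

\begin{lem}\label{lem-M}
If $\alpha\ge\frac12$, then $\G^R$ converges. For $R$ large, $M^R$ and $M$ are invertible, and the entries in the $j$-th row and $j$-th column of their inverses are $\mathcal O(1/|m_j|)$. Moreover, $(M^R)^{-1}-M^{-1}=\mathcal O(1)$.
\end{lem}

\begin{proof}
If $\alpha\ge\frac12$, then $\tau_{jk}>2-\mu_j-\mu_k$, and convergence follows from \eqref{ang}. For all $\alpha$, \eqref{ang} gives
\begin{equation}\label{MR}
|(M^R-M)_{kj}|\lesssim R^{-\mu_j-\mu_k-\tau_{jk}} .
\end{equation}
The small argument asymptotics of $K_\mu$ give
\[
\kappa^{-2}m_j\to\frac\pi{\mu_j-1}=\int_{r>1}r^{-2\mu_j}dx\quad\text{if }\mu_j>1,\qquad\kappa^{-2}m_j=2\pi\log R+\mathcal O(1)\quad\text{if }\mu_j=1 .
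\]
Also, $|m_n|\asymp R^{-2\nu}$ if $\nu>0$, and $|m_n|\asymp1/\log R$ if $\nu=0$.

Consider the block $j,k<n$ of $\kappa^{-2}M^R$ or $\kappa^{-2}M$. If $\nu>0$, it converges to the Gram matrix of $\Phi_0,\dots,\Phi_{n-1}$. If $\nu=0$, the same is true of the block $j,k<n-1$. In that case the entry $(n-1,n-1)$ is $2\pi\log R+\mathcal O(1)$, and the other entries of its row and column are bounded.

In the last row and column of $M^R$ and $M$, the diagonal entry is $m_n(1+o(1))$ and the others are $\mathcal O(R^{-2})=o(m_n)$. The Schur complement formula now gives invertibility and the stated bounds.

Finally, $(M^R)^{-1}-M^{-1}=(M^R)^{-1}(M-M^R)M^{-1}$. This is bounded by \eqref{MR} and \eqref{gap}, because $1/|m_j|\lesssim R^{\gamma_j+\mu_j}\log R$.
\end{proof}

\subsection{An approximate solution}
Let $\|f\|_{2,s}=\|f'\|_{2,s}=1$. Put $\beta=(\la f,\Phi_k\ra)_{k=0}^n$ and $c=(M^R)^{-1}\beta$, so that $|c_j|\lesssim1/|m_j|$. Let $F_j=1$ for $r\le1$, and for $r>1$ let
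\[
F_j=r^{\mu_j}\frac{K_{\mu_j}(\kappa r)}{K_{\mu_j}(\kappa)},\qquad G_j=r^{1-2\mu_j}\dot F_j=-\frac{m_j}{2\pi}\,r^{1-\mu_j}\frac{K_{\mu_j-1}(\kappa r)}{K_{\mu_j-1}(\kappa)} .
\]
Split $\eta$ into $\eta_1=\chi_R\eta$ and $\eta_2=(1-\chi_R)\eta$, and put
\[
\su_j=e^{-\eta_2}\Phi_jF_j,\qquad\sw_j=e^{\eta_2}\Xi_jG_j .
\]
By \eqref{chan}, for $r>1$,
\begin{equation}\label{eqs}
Q\su_j=e^{2\eta_1}\sw_j-2(\bar\partial\eta_2)\su_j,\qquad Q^*\sw_j=-\kappa^2e^{-2\eta_1}\su_j-2(\partial\eta_2)\sw_j .
\end{equation}

We use the following bounds, which are uniform for $\re t\ge0$. For $|t|\le1$ we have $|K_\mu(t)|\lesssim|t|^{-|\mu|}$ if $\mu\ne0$, and $|K_0(t)|\lesssim\log(2/|t|)$. For $|t|\ge\frac12$ we have $|K_\mu(t)|\lesssim|t|^{-1/2}$. For $1\le r\le R$ they give
\begin{equation}\label{in}
\begin{gathered}
|c_j|r^{-\mu_j}|\dot F_j|\lesssim r^{\gamma_j-1},\qquad|c_j|r^{-\mu_j}|F_j-1|\lesssim r^{\gamma_j}\log2r,\\
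|\kappa^2c_j|r^{-\mu_j}(1+|F_j|)\lesssim r^{\gamma_j-2}\log2r,
\end{gathered}
\end{equation}
where the second bound follows by integrating the first. For $r\ge R/2$ they give
\begin{equation}\label{far}
R^{-1}|c_j\su_j|+|c_j\sw_j|\lesssim R^{\gamma-1}(R/r)^{1/2},\qquad|c_j\Phi_j|\lesssim r^\gamma\log2r .
\end{equation}

Now define
\[
u=\sum_jc_j\su_j,\qquad u_0=\sum_jc_j\Phi_j,\qquad g=f-\kappa^21_{D_R}Vu_0,\qquad w=\sum_jc_j\sw_j+\chi_RT_{n+1}g .
\]
The equation $M^Rc=\beta$ says that $\la g,\Phi_j\ra=m_jc_j=-2\pi c_jG_j(1)$. By \eqref{Tk}, the jumps of the two terms of $w$ across the unit circle therefore cancel. So $\Psi=(u,w)$ lies in the domain of $\M$.

\begin{lem}\label{lem-res}
The residual $\br=(\br_1,\br_2)=\M\Psi-(f,0)$ satisfies $\|\br\|_R^*=\mathcal O(1)$.
\end{lem}

\begin{proof}
By \eqref{in}, $|g-f|\lesssim\la x\ra^{\gamma-2-\tau'}\log(2+r)$. Since $\tau'>\gamma$, the function $g$ is bounded in $L^{2,s_0}$ for some $s_0>1$. Hence $\|T_{n+1}g\|_2=\mathcal O(1)$ by Lemma \ref{lem-T}. From \eqref{eqs},
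\[
\br_2=(e^{2\eta_1}-1)\sum c_j\sw_j-2(\bar\partial\eta_2)u-\chi_RT_{n+1}g .
\]
On $D_{R/2}$ we have $\br_1=\kappa^2V(u-u_0)$. Outside $D_{R/2}$,
\[
\br_1=\kappa^2(1-e^{-2\eta_1})u-2(\partial\eta_2)\sum c_j\sw_j+[Q^*,\chi_R]T_{n+1}g+\chi_Rg-f .
\]
The terms containing $g$ or $f$ contribute $\mathcal O(1)$ to $\|\br\|_R^*$.

On $D_{R/2}$, the first term of $\br_2$ is $\mathcal O(\la x\ra^{\gamma-1-\tau'})$, which is square integrable. There we also have $\br_1=\mathcal O(R^{-2})$ by \eqref{in}. Outside $D_{R/2}$, the terms containing $\eta_1$ or $\eta_2$ contribute $\mathcal O(R^{\gamma-\tau'})$, by \eqref{far} and $\sigma<\frac12+\tau'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Let $\mathfrak q=\la Qu,Qu'\ra+\kappa^2\la u,u'\ra$. Then $\la\M\Psi,\Psi'\ra=\mathfrak q-\la\br_2,\br_2'\ra$. So \eqref{var}, Lemma \ref{lem-res} and Proposition \ref{prop-main}(a) give
\[
\la\Rs_-f,f'\ra=\la u,f'\ra+\la f,u'\ra-\mathfrak q+\mathcal O(1).
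\]
By \eqref{in} and \eqref{far}, $|u-u_0|\lesssim\la x\ra^\gamma\log(2+r)$. This function lies in $L^{2,-s}$ because $s>1+\gamma$. Hence both $\la u,f'\ra$ and $\la f,u'\ra$ equal $\la c,\beta'\ra+\mathcal O(1)$. Note that $\la c,\beta'\ra=\la M^Rc,c'\ra$.

To evaluate $\mathfrak q$ we use the identity
\[
2\pi\int_1^\infty r^{1-2\mu_j}(\dot F_j^2+\kappa^2F_j^2)\,dr=-2\pi G_j(1)=m_j .
\]
Thus, if $\eta$ vanished, the region $r>1$ would contribute $\sum m_jc_j\overline{c_j'}$ to $\mathfrak q$. By \eqref{eqs} and \eqref{far}, the presence of $\eta$ in $\{r>R/2\}$ changes $\mathfrak q$ by $\mathcal O(R^{2\gamma-\tau'})=\mathcal O(1)$. By \eqref{ang}, the annulus $R/2<r<R$ contributes $\mathcal O(1)$ to $\kappa^2\la\G^Rc,c'\ra$. Therefore $\mathfrak q=\la M^Rc,c'\ra+\mathcal I+\mathcal O(1)$, where
\[
\mathcal I=\sum_{j,k}c_j\overline{c_k'}\int_{1<r<R/2}V\Phi_j\overline{\Phi_k}\,\big(\dot F_j\dot F_k+\kappa^2(F_jF_k-1)\big)\,dx .
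\]
Altogether,
\begin{equation}\label{key}
\la\Rs_-f,f'\ra=\la(M^R)^{-1}\beta,\beta'\ra-\mathcal I+\mathcal O(1).
\end{equation}
Write $F_jF_k-1=F_j(F_k-1)+(F_j-1)$. Then \eqref{ang}, \eqref{in} and \eqref{gap} give
\[
|\mathcal I|\lesssim\sum_{j,k}\int_1^\infty r^{\gamma_j+\gamma_k-1-\tau_{jk}}\log^2(2r)\,dr<\infty .
\]
Together with Lemma \ref{lem-M}, this shows that $Z=\Rs_--S$ is bounded in $\B(0,s;0,-s)$.

Since $P_-S=0$, we have $(P_-+1)Z=1+\lambda\Rs_-+Z$. The right side is bounded in $\B(0,s;0,-s)$, because $\lambda S=\mathcal O(1)$. The coefficients of $P_-$ are bounded, so elliptic regularity shows that $Z$ is bounded in $\B(0,s;2,-s)$. Duality and interpolation give \eqref{exp2}.\qed

\begin{rem}\label{rem-inv}
Let $\nu>0$ and put $\sigma_\mu=4^{1-\mu}\pi\Gamma(1-\mu)/\Gamma(\mu)$. Then
\[
m_j=\frac{\pi\kappa^2}{\mu_j-1}+\sigma_{\mu_j}\kappa^{2\mu_j}+\mathcal O(m_j^2).
\]
By Lemma \ref{lem-M}, errors $\mathcal O(m_j^2)$ on the diagonal change $M^{-1}$ by $\mathcal O(1)$. Up to such errors, $M$ is $\kappa^2$ times the finite part of the Gram matrix of $\Phi_0,\dots,\Phi_n$, plus two diagonal entries. These are $\sigma_{1+\nu}\kappa^{2+2\nu}=-\kappa^4\fb$ in position $n-1$ and $\sigma_\nu\kappa^{2\nu}=1/\fa$ in position $n$.

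The rank one perturbation formula for the block $j,k<n$ gives the first two terms of \eqref{exp3}. The Schur complement of this block is $1/\fa+\mathfrak c\kappa^2+\mathcal O(\kappa^{4\nu})$, and the associated vector is $\varphi_\infty+\mathcal O(\kappa^{2\nu})$. This gives the third term. For integer flux, the logarithms in $m_{n-2}$, $m_{n-1}$ and $m_n$ produce the terms of order $\log\lambda$ and $(\lambda\log\lambda)^{-1}$ found in \cite{ko}.
\end{rem}

\subsection{The Dirac operator}
For $m\ge0$ let $\mathcal D_m=\begin{pmatrix}m&iQ^*\\-iQ&-m\end{pmatrix}$.

\begin{cor}\label{cor-dirac}
Assume the hypotheses of Theorem \ref{thm2} and let $\alpha>0$. As $E\to\pm m$ outside $(-\infty,-m]\cup[m,\infty)$,
\[
(\mathcal D_m-E)^{-1}=\diag\big((E+m)\,S(E^2-m^2),\ 0\big)+\mathcal O(1)\qquad\text{in }\B(0,s;0,-s).
\]
\end{cor}

\begin{proof}
With $\lambda=E^2-m^2$, the resolvent equals $(\mathcal D_m+E)\diag(\Rs_-,\Rs_+)$. Since $QS=0$, Theorem \ref{thm2} shows that $Q\Rs_-=\mathcal O(1)$. Taking adjoints gives $Q^*\Rs_+=\mathcal O(1)$. Finally, $\Rs_+=\mathcal O(1)$ by Theorem \ref{thm1}.
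\end{proof}

\section{\bf Sharpness}

We prove Theorem \ref{thm3}. Let $\kappa>0$ and let $B$ be radial, so that all matrices are diagonal. Choose $j$ with $\gamma_j=\gamma$, taking $j=n$ if $\nu=\frac12$. Let $f\in C_0^\infty(D_1)$ have angular momentum $j$ and satisfy $\la f,\Phi_j\ra=1$. We drop the index $j$ from $c_j$, $F_j$ and $\mu_j$.

\begin{proof}[Proof of (a)]
Let $B=-4\gamma^2r^{-2-2\gamma}$ for $r\ge1$, and extend it smoothly into $D_1$ so that the flux is $\alpha$. Then $\eta=r^{-2\gamma}$, so that $\tau=\tau'=2\gamma$.

The derivation of \eqref{key} for this $f$ uses only $\tau'>\gamma$ and $\tau'\ge2\gamma$. Hence
\[
\la\Rs_-f,f\ra=c-\mathcal I+\mathcal O(1),\qquad c=(m_j+\kappa^2\G^R_{jj})^{-1}.
\]
As $r\to\infty$, $V|\Phi_j|^2\sim2r^{-2\gamma-2\mu}$. By \eqref{in}, the integral $\mathcal I$ has the form $\int\mathcal O(1)\,dr/r$ over $1<r<R/2$; the logarithms in \eqref{in} do not occur in this channel. So it suffices to evaluate the integrand for $1\ll r\ll R$. There are three cases.

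If $j=n$, then $\mu=\gamma=\nu$ and $c\dot F\sim-r^{2\nu-1}/2\pi$, while the term with $F^2-1$ is of lower order. Hence $\mathcal I\sim\frac1\pi\log R$.

If $j=n-1$ and $0<\nu<\frac12$, then $c\sim\kappa^{-2}\|\Phi_j\|_2^{-2}$, $\dot F\sim-\kappa^2r/2\nu$ and $F^2-1\sim-\kappa^2r^2/2\nu$. Hence
\[
\mathcal I\sim\frac{\pi(1-2\nu)}{\nu^2\|\Phi_j\|_2^4}\,\log R .
\]

If $j=n-1$ and $\nu=0$, then $c\dot F=-\frac r{2\pi}\big(1-\frac{\log r}{\log R}+o(1)\big)$ and $c^2\kappa^2(F^2-1)=\mathcal O(r^2/\log R)$. Hence $\mathcal I\sim\frac1{3\pi}\log R$.

If $\nu\ne\frac12$, then \eqref{MR} still holds for the entry $(j,j)$, and $c=1/M_{jj}+\mathcal O(1)$. If $\nu=\frac12$, then $m_j=2\pi\kappa$ and $\G^R_{jj}=4\pi\log R+\mathcal O(1)$, so $c=1/m_j-\frac1\pi\log R+\mathcal O(1)$. In every case there are a real $g_0$ and $C>0$ such that
\[
\la\Rs_-f,f\ra=(m_j+\kappa^2g_0)^{-1}-(C+o(1))\log R .
\]
Replacing $g_0$ by another constant changes the first term by a quantity that is either bounded or at least a positive power of $R$. Such a change cannot cancel the logarithm.
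\end{proof}

\begin{proof}[Proof of (b)]
Now $\eta=0$. So for $r\ge1$ we have $\Rs_-f=\tilde c\,\Phi_jF$ with a number $\tilde c=\tilde c(\kappa)$, and
\[
(\Rs_--S)f=(\tilde cF-1/M_{jj})\,\Phi_j .
\]
Theorem \ref{thm2} with large $s$, together with \eqref{in}, shows that $\tilde c-1/M_{jj}$ is bounded. Hence $\tilde cm_j$ tends to a positive constant. It follows that
\[
\tilde c\dot F=-\frac{\tilde cm_j}{2\pi}\,r^\mu\,\frac{K_{\mu-1}(\kappa r)}{K_{\mu-1}(\kappa)}\ \longrightarrow\ -Cr^{\mu+\gamma-1},\qquad C>0,
\]
locally uniformly in $r\ge1$. Along a subsequence, $(\Rs_--S)f$ therefore converges pointwise on $\{r\ge1\}$ to a function of modulus $\gtrsim r^\gamma$ at infinity. This function is not in $L^{2,-s}$ for $s\le1+\gamma$. By Fatou's lemma, $\|(\Rs_--S)f\|_{2,-s}$ is unbounded.
\end{proof}

\end{document}
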